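# Equilibrium states on flat cone surfaces: product structure, the Bernoulli property and superpolynomial mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call, Constantine, Erchenko, Sawyer and Work proved local product structure and the Bernoulli property for equilibrium states of the geodesic flow on a flat surface with large cone angles, assuming that the potential is locally constant near the singular set. We prove both properties for every Hölder potential and every ergodic equilibrium state whose geodesics meet cone points. No pressure gap is needed, and the product estimate is uniform. Under a pressure gap, we prove that on every translation surface the correlations of Hölder observables decay faster than any power of $t$, but not uniformly faster than $\exp(-C\log^3t)$. No Diophantine condition is imposed.

## 1. Introduction

### Setting

Let $S$ be a closed connected oriented surface of genus at least 2, flat except at finitely many cone points of angle greater than $2\pi$. Its universal cover $\tilde S$ is CAT(0). Let $GS$ be the compact space of local isometries $\gamma:\mathbb R\to S$, with the flow $g_t\gamma=\gamma(\cdot+t)$ and the metric
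$$d(\gamma,\gamma')=\inf_{\text{lifts}}\int_{\mathbb R} d_{\tilde S}(\tilde\gamma(s),\tilde\gamma'(s))e^{-2|s|}\,ds .$$
An *equilibrium state* for a continuous $\phi:GS\to\mathbb R$ is an invariant probability measure maximizing $h(\mu)+\int\phi\,d\mu$. The maximum is $P(\phi)$. The flow is entropy-expansive [R2; C1, §2.2], so entropy is finite and upper semicontinuous, and equilibrium states exist.

The directions at a cone point form a circle of length greater than $2\pi$. Two segments meeting there form a geodesic exactly when their directions are at distance at least $\pi$ in this circle. We call the turn *strict* if the distance exceeds $\pi$. Put
$$\mathrm{Sing}=\{\gamma\text{ with no strict turn}\}\ \supset\ \mathrm{Flat}=\{\gamma\text{ meeting no cone point}\}.$$
The potential has a *pressure gap* if $P(\mathrm{Sing},\phi)<P(\phi)$.

### Previous results

- Ricks [R1, R2] constructed the measure of maximal entropy from Patterson–Sullivan measures and proved that it is unique.
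- Call, Constantine, Erchenko, Sawyer and Work [C1] proved that a Hölder potential with a pressure gap has a unique equilibrium state, which has the K-property.
- The same authors [C2, Theorems A and B] treated Hölder potentials that are **locally constant near Sing**, a condition that implies the gap. They proved the Bernoulli property, and local product structure on sets of measure greater than $1-\varepsilon$. Their constants depend on the flow box.

To my knowledge these are the best results for this flow, and no mixing rate is known, even for $\phi=0$. The results for smooth flows [LLS, ALP, BBFS, Wu] and for CAT($-1$) spaces [CLT] do not cover it.

For the related problem of counting closed geodesics on translation surfaces, Colognese and Pollicott [CP, §7] remark that a Diophantine hypothesis would give a polynomial error term, and that an exponential error term is impossible. Dolgopyat's rapid mixing theorem for hyperbolic flows [Do] likewise uses a Diophantine hypothesis, together with observables that are smooth along the flow.

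### New results

A *saddle connection* is an oriented geodesic segment between cone points with no cone point in its interior. A *path* is a geodesic segment made of saddle connections. We write $\ell$ for length, and $\ell_0>0$ for the least length of a saddle connection.

For a saddle connection $a$, let $X_a$ be the set of geodesics that start to run along $a$ at time 0. Any past $\gamma|_{(-\infty,0]}$ of an element of $X_a$ can be joined to any future $\gamma'|_{[0,\infty)}$ of an element of $X_a$. Thus $X_a=X_a^-\times X_a^+$. The boxes
$$B_a=g_{[0,\ell(a))}X_a\cong X_a^-\times X_a^+\times[0,\ell(a))$$
are pairwise disjoint. If an invariant measure $\mu$ charges $B_a$, then $\mu|_{B_a}$ is a multiple of $m_a\otimes dt$ for a probability $m_a$ on $X_a$. Let $m_a^\pm$ be its marginals.

A *loop* is a path $u$ beginning with $a$ such that $ua$ is a path. Let $\mathcal L=\mathcal L_a$ be the countable set of loops. Loops can be concatenated freely.

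**Theorem A.** *Let $\phi$ be any Hölder potential.*

1. *There is at most one equilibrium state $\mu_\phi$ with $\mu_\phi(\mathrm{Flat})=0$. It exists whenever some equilibrium state is not carried by $\mathrm{Flat}$, in particular under a pressure gap. It is ergodic and $\mu_\phi(\mathrm{Sing})=0$. Every other ergodic equilibrium state is carried by $\mathrm{Flat}$.*

*Whenever $\mu_\phi$ exists, it has the following properties.*

2. *The boxes $B_a$ all have positive measure and cover almost all of $GS$. There is a constant $C$, independent of $a$, such that*
$$C^{-1}\,m_a^-\otimes m_a^+\le m_a\le C\,m_a^-\otimes m_a^+ .$$
3. *For each $a$ there is a positive probability vector $p$ on $\mathcal L_a$, with finite mean length, such that $\mu_\phi$ is the law of the stationary concatenation of independent loops of law $p$.*
4. *For every $t\ne0$, $(GS,\mu_\phi,g_t)$ is isomorphic to a Bernoulli shift.*

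Theorem A contains Theorems A and B of [C2]. A rectangle in [C2, §2.5] consists of all splicings of a set of pasts with a set of futures along a common path. After a time shift it is therefore a product subset of some $X_a$. So part 2 gives local product structure on every flow box of [C2], with one constant.

Section 9 gives an example where $\mu_\phi$ exists without a gap. It also shows that measures on Flat must be excluded.

Let $\|F\|_\alpha$ be the sup norm plus the $\alpha$-Hölder constant of $F:GS\to\mathbb C$, and put
$$\Theta_\alpha(t)=\sup_{\|F\|_\alpha,\|G\|_\alpha\le1}\Big|\int F\cdot G\circ g_t\,d\mu_\phi-\int F\,d\mu_\phi\int G\,d\mu_\phi\Big| .$$

**Theorem B.** *Let $\phi$ be Hölder with a pressure gap, and let $0<\alpha\le1$. There are $c,C>0$ such that the following hold for all large $t$.*

1. *If $S$ has a closed geodesic avoiding the cone points, then*
$$\Theta_\alpha(t)\le t^{-c(\log\log t)^{1/4}}.$$
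2. *If $S$ is a translation or half-translation surface, then*
$$e^{-C(\log t)^3}\le\Theta_\alpha(t)\le t^{-c(\log\log t)^{1/4}}.$$

The surfaces in part 2 satisfy the hypothesis of part 1 by Masur [M1]. A recent preprint of Forni [Fo] asserts that every flat cone surface satisfies it. Nothing below depends on that preprint. We do not determine the exact rate, and we do not treat the rank one manifolds in the appendix of [C2].

### Method

We only compare values of $\phi$ on geodesics that coincide on a segment. This avoids the global Bowen property, for which [C2] needs local constancy.

Coding by saddle connections was used for counting in [CP, CaP]. Regenerative representations of Gibbs measures go back to Lalley [La], and our construction follows an idea of Korepanov [Ko]. The obstruction to fast mixing is the one found by Ruelle [Ru] for locally constant roof functions. The main new ingredient in Theorem B is Proposition 7, an arithmetic property of the lengths of saddle connections crossing a cylinder.

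Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Geometry

The metric $d$ induces uniform convergence on compact sets. We use the elementary estimates [C1, §2]
$$d(g_s\gamma,\gamma)\le|s|,\qquad d_S(\gamma(0),\gamma'(0))\le2d(\gamma,\gamma'),$$
and
$$d(\gamma,\gamma')\le e^{-2T}\quad\text{if }\gamma=\gamma'\text{ on }[-T,T].\tag{1}$$

The space $\tilde S$ is equivariantly quasi-isometric to the hyperbolic plane. Hence $\partial\tilde S$ is a circle, and the pairs of attracting and repelling fixed points of deck transformations are dense in $\partial\tilde S\times\partial\tilde S$.

For a cone point $o\in\tilde S$, let $\operatorname{dir}_o(y)$ be the direction at $o$ of the geodesic to $y\in(\tilde S\cup\partial\tilde S)\setminus\{o\}$. This map is continuous. It maps $\partial\tilde S$ onto the circle of directions, because geodesics extend. See [BH, II.8 and III.H.3] for background.

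**Lemma 1.** *If a geodesic in $\tilde S$ turns strictly at $o$ at time $t$, then every sufficiently close geodesic passes through $o$ at a time close to $t$.*

*Proof.* For a nearby $\gamma'$, the directions $\operatorname{dir}_o\gamma'(t\pm1)$ are more than $\pi$ apart. So $[\gamma'(t-1),o]\cup[o,\gamma'(t+1)]$ is a geodesic. By uniqueness of geodesics it is part of $\gamma'$. ∎

The *end directions* of a path are the directions at its endpoints that point into it. Versions of the next two lemmas are known [Da, C1, R1]. We include short proofs.

**Lemma 2.** *Fix $a$. For every path $\eta$ there are paths $\kappa,\kappa'$ such that $a\kappa\eta\kappa'a$ is a path with strict turns at the four junctions. The same pair works for all paths whose end directions are close to those of $\eta$. Hence finitely many pairs suffice for all $\eta$.*

*Proof.* Let $v,v'$ be directions at cone points $o,o'\in\tilde S$. The set $U$ of points $\xi\in\partial\tilde S$ with $\operatorname{dir}_o\xi$ at distance greater than $\pi$ from $v$ is nonempty and open. Define $U'$ in the same way from $o'$ and $v'$.

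Choose a deck transformation $T$ with attracting point in $U$ and repelling point in $U'$. The projection of $[o,T^no']$ has end directions $\operatorname{dir}_o(T^no')$ and $\operatorname{dir}_{o'}(T^{-n}o)$. For large $n$ these are at distance greater than $\pi$ from $v$ and $v'$ respectively.

Apply this twice to obtain $\kappa$ and $\kappa'$. The conditions are open, and the space of pairs of directions at cone points of $S$ is compact. ∎

**Lemma 3.** *There is no $r>0$ with $\ell(\mathcal L_a)\subset r\mathbb Z$.*

*Proof.* Otherwise, by Lemma 2, the distances between cone points of $\tilde S$ take finitely many values modulo $r$. Fix distinct cone points $o,o'$. The bounded function $y\mapsto d_{\tilde S}(o,y)-d_{\tilde S}(o',y)$ then takes finitely many values on cone points.

This function extends continuously to $\partial\tilde S$ as a Busemann cocycle, and every boundary point is a limit of cone points. So it is constant on the connected set $\partial\tilde S$. But it takes the two values $\pm d_{\tilde S}(o,o')$ at the ends of a geodesic through $o$ and $o'$. ∎

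## 3. Uniqueness and product structure

Let $\mu$ be an ergodic equilibrium state with $\mu(\mathrm{Flat})=0$. By Poincaré recurrence, almost every geodesic is a bi-infinite concatenation of saddle connections. So the boxes cover almost everything. Fix $a$ with $\mu(B_a)>0$.

Let $\mathcal W$ be the set of loops in which $a$ occurs only once. We call these *letters*. The loops are exactly the nonempty words in $\mathcal W$. Write $|u|$ for the number of letters of $u$, and $[u]$ for its cylinder.

For $x\in\mathcal W^{\mathbb Z}$, let $\gamma_x$ be the concatenation of the $x_i$, with $x_0$ starting at time 0. This identifies $\mathcal W^{\mathbb Z}$ with the set of points of $X_a$ that return infinitely often in both time directions. The return map is the shift $\sigma$, and the return time is $\ell(x_0)$. Thus $m_a$ is an ergodic shift-invariant measure with $\int\ell(x_0)\,dm_a<\infty$, and $\mu$ is its suspension.

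Put $\varphi=\phi-P(\phi)$ and $\Phi(x)=\int_0^{\ell(x_0)}\varphi(g_t\gamma_x)\,dt$. By Abramov's formula, every shift-invariant probability $\lambda$ with $\int\ell(x_0)\,d\lambda<\infty$ satisfies
$$h(\lambda)+\int\Phi\,d\lambda\le0,\qquad\text{with equality for }\lambda=m_a.\tag{2}$$

### A one-sided potential

We use Sinai's construction. Let $\alpha_0$ be a Hölder exponent of $\phi$. Let $x^*$ be $x$ with all negative coordinates replaced by one fixed letter. By (1), the function
$$v(x)=\int_0^\infty[\varphi(g_t\gamma_x)-\varphi(g_t\gamma_{x^*})]\,dt$$
is bounded. The function $f=\Phi-v+v\circ\sigma$ equals
$$f(x)=\int_0^{\ell(x_0)}\varphi(g_t\gamma_{x^*})\,dt+\int_0^\infty\big[\varphi(g_{t+\ell(x_0)}\gamma_{x^*})-\varphi(g_t\gamma_{(\sigma x)^*})\big]\,dt .$$
It depends only on $(x_i)_{i\ge0}$, and $|f(x)|\le C\ell(x_0)$. Statement (2) holds with $f$ in place of $\Phi$.

Suppose $x_i=y_i$ for $0\le i<n$, where $n\ge1$. Put $T=\ell(x_1\cdots x_{n-1})\ge(n-1)\ell_0$. By (1), the first integrals for $x$ and $y$ differ by $O(e^{-2\alpha_0T})$. In the second integral, compare $x$ with $y$ term by term for $t\le T/2$, and bound each bracket by $O(e^{-2\alpha_0t})$ for $t\ge T/2$. The total difference is $O(e^{-\alpha_0T})$. Hence
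$$|f(x)-f(y)|\le V\theta^n,\qquad\theta=e^{-\alpha_0\ell_0},\tag{3}$$
where $V>0$ does not depend on $a$.

### Identifying $m_a$

On functions on $\mathcal W^{\mathbb N}$, define $L_w\psi(x)=e^{f(wx)}\psi(wx)$ and $L=\sum_wL_w$. We use the Ruelle–Perron–Frobenius theorem for countable full shifts [MU, Chapter 2; Sa]:

> Suppose $f$ satisfies (3) and $\sum_w\sup_{[w]}e^f<\infty$. Let $P_f$ be the supremum of $h(\lambda)+\int f\,d\lambda$ over invariant measures on finite subalphabets. Then $P_f$ is finite, and there is a probability $\nu$ with $L^*\nu=e^{P_f}\nu$. The functions $e^{-nP_f}L^n1$ converge uniformly to a function $\rho$, and $m=\rho\nu$ is an ergodic invariant probability.

To check summability, take a finite $\mathcal W'\subset\mathcal W$ and apply (2) to the Bernoulli measure on $\mathcal W'$ with weights proportional to $\inf_{[w]}e^f$. This gives $\sum_{w\in\mathcal W'}\inf_{[w]}e^f\le1$, and summability follows from (3). Also $P_f\le0$ by (2).

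Put $V'=V/(1-\theta)$. By (3), the sum $S_nf=\sum_{i<n}f\circ\sigma^i$ varies by at most $V'$ on each $n$-cylinder. Therefore $e^{-V'}\le\rho\le e^{V'}$, and
$$\big|\log m[u]-S_nf(x)+nP_f\big|\le2V'\qquad(|u|=n,\ x\in[u]).\tag{4}$$

Let $H_n$ be the $m_a$-entropy of the partition into $n$-cylinders. By Jensen's inequality, (4) and (2),
$$H_n\le-\sum_{|u|=n}m_a[u]\log m[u]\le nP_f+nh(m_a)+2V'<\infty .$$
Since $H_n\ge nh(m_a)$, we obtain
$$0\le\sum_{|u|=n}m_a[u]\log\frac{m_a[u]}{m[u]}\le nP_f+2V' .$$
Thus $P_f=0$, and the martingale $m_a[x_0\cdots x_{n-1}]/m[x_0\cdots x_{n-1}]$ is bounded in $L\log L(m)$. It is therefore uniformly integrable, so $m_a^+\ll m$. Both measures are invariant and $m$ is ergodic. Hence $m_a^+=m$, and $m_a$ is the natural extension of $m$.

**Proof of Theorem A(1).** By (4), every cylinder has positive measure. By Lemma 2, every saddle connection occurs in a loop with a strict turn. So $\mu$ charges every box, and $\mu(\mathrm{Sing})=0$.

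The argument above therefore applies to every ergodic equilibrium state vanishing on Flat, with the same $a$. Since $m$ depends only on $a$ and $\phi$, there is at most one such state. The remaining assertions follow because almost all ergodic components of an equilibrium state are equilibrium states. Under a pressure gap no component is carried by $\mathrm{Flat}\subset\mathrm{Sing}$, so $\mu_\phi$ is then the only equilibrium state. ∎

**Proof of Theorem A(2).** By (4),
$$e^{-6V'}m[u]\,m[u']\le m[uu']\le e^{6V'}m[u]\,m[u'].$$
Place $u$ just before coordinate 0, and start $u'$ at coordinate 0. This is the required inequality on cylinders, and it extends to Borel sets. The constant $e^{6V'}$ does not depend on $a$. ∎

## 4. Independent loops and the Bernoulli property

From now on $\mu=\mu_\phi$.

**Lemma 4.** *There is a probability vector $p$ on $\mathcal L$ such that $\nu$ is the law of the concatenation $\omega_0\omega_1\cdots$ of independent words of law $p$. It satisfies*
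$$p(u)\ge e^{-C\ell(u)},\qquad\bar\ell:=\sum_up(u)\ell(u)<\infty .$$
*If $\sum_w\nu[w]e^{\varepsilon\ell(w)}<\infty$ for some $\varepsilon>0$, then $\sum_up(u)e^{\varepsilon'\ell(u)}<\infty$ for some $\varepsilon'>0$.*

*Proof.* Let $\mathcal C_R$ be the cone of positive functions $\psi$ such that $|\log\psi(x)-\log\psi(y)|\le R\theta^n$ whenever $x,y$ agree in their first $n\ge0$ coordinates. Choose $R$ so large that $R':=\theta(V+R)<R$. By (3), $L_w\mathcal C_R\subset\mathcal C_{R'}$.

Put $\xi=e^{-R'}(1-R'/R)\in(0,1)$. If $\psi\in\mathcal C_{R'}$, then $k:=\xi\int\psi\,d\nu\le(1-R'/R)\inf\psi$. So the derivative of $s\mapsto\log(e^s-k)$ is at most $R/R'$ for $s\ge\inf\log\psi$. Hence $\psi-k\in\mathcal C_R$.

We may therefore define $\psi_u\in\mathcal C_R$ and $p(u)>0$ recursively by
$$\psi_\emptyset=1,\qquad p(uw)=\xi\int L_w\psi_u\,d\nu,\qquad\psi_{uw}=L_w\psi_u-p(uw).$$
Let $u_*$ denote push-forward by $x\mapsto ux$. The identity $L^*\nu=\nu$ gives $\psi\nu=\sum_ww_*((L_w\psi)\nu)$. By induction,
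$$\nu=\sum_{1\le|u|\le n}p(u)\,u_*\nu+\sum_{|u|=n}u_*(\psi_u\nu),$$
and the last sum has mass $(1-\xi)^n$. Thus $\sum_u p(u)=1$ and $\nu=\sum_up(u)\,u_*\nu$. Iterating this identity proves the first assertion.

The number of letters of $\omega_i$ is geometric with mean $1/\xi$. By Birkhoff's theorem for $m$, which is equivalent to $\nu$, the averages $\frac1n\sum_{i<n}\ell(\omega_i)$ tend almost surely to $\xi^{-1}\int\ell(x_0)\,dm<\infty$. The law of large numbers gives $\bar\ell<\infty$.

Finally, $p(w)=\xi\nu[w]$, and for $u\in\mathcal L$,
$$p(uw)=(1-\xi)p(u)q_u(w),\qquad q_u(w):=\frac{\int_{[w]}\psi_u\,d\nu}{\int\psi_u\,d\nu}\in\big[e^{-R}\nu[w],\,e^R\nu[w]\big].$$
Since $\nu[w]\ge e^{-C\ell(w)}$ and $|u|\le\ell(u)/\ell_0$, the lower bound on $p$ follows.

Under the last hypothesis, dominated convergence gives $\varepsilon'>0$ such that, for all $u$,
$$(1-\xi)\sum_wq_u(w)e^{\varepsilon'\ell(w)}\le(1-\xi)\Big(1+e^R\sum_w\nu[w](e^{\varepsilon'\ell(w)}-1)\Big)\le1-\frac\xi2 .$$
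So $\sum_{|u|=n}p(u)e^{\varepsilon'\ell(u)}$ decays geometrically in $n$. ∎

Let
$$\Omega=\{(\omega,s):\omega\in\mathcal L^{\mathbb Z},\ 0\le s<\ell(\omega_0)\}$$
carry the suspension flow and the invariant probability $\mathbb P=\bar\ell^{-1}p^{\mathbb Z}\otimes ds$. Let $\Pi(\omega,s)\in GS$ be the concatenation of the $\omega_i$, with $\omega_0$ starting at time $-s$. The map $\Pi$ intertwines the flows. The starting times of the $\omega_i$ are called *renewals*. Theorem A(3) is the statement $\Pi_*\mathbb P=\mu$.

**Proof of Theorem A(3).** By (1), whether the forward orbit of $\gamma_x$ equidistributes for $\mu$ depends only on $(x_i)_{i\ge0}$. It does so for $m$-almost every sequence, hence for $\nu$-almost every sequence. By Lemma 4, $\Pi_*\mathbb P$-almost every forward orbit equidistributes for $\mu$. Since $\Pi_*\mathbb P$ is invariant, it equals $\mu$. ∎

**Proof of Theorem A(4).** We use three theorems of Ornstein theory [O, OW]:

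- A very weak Bernoulli finite partition generates a Bernoulli factor.
- An increasing limit of Bernoulli factors is Bernoulli.
- Factors of Bernoulli shifts are Bernoulli.

Let $Z_t=(u,s)$ record the loop in progress at time $t$ and the time elapsed in it. This is a Markov process on $\mathcal Z=\{(u,s):0\le s<\ell(u)\}$, with stationary law $\pi=p(u)\,ds/\bar\ell$.

Call a set $\{u\}\times I\subset\mathcal Z$, with $I$ a half-open interval, a *cell*. By Lemma 3, the law of $\ell$ under $p$ is non-arithmetic. Blackwell's renewal theorem [Fe, XI.1] says that the expected number of renewals in $T-I$ tends to $|I|/\bar\ell$ as $T\to\infty$. Hence, for every initial state $z$,
$$\mathbb P_z(Z_T\in\{u\}\times I)\longrightarrow\pi(\{u\}\times I).\tag{5}$$

Fix $0<\tau<\ell_0$. Let $\mathcal P$ be a partition of $\mathcal Z$ into finitely many cells and the complement of their union. Given $\varepsilon>0$, choose $\delta>0$ such that, for a stationary copy $Z'$, the function $t\mapsto\mathcal P(Z'_t)$ is constant on $[-\delta,\delta]$ with probability at least $1-\varepsilon$.

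Partition $\mathcal Z$ into countably many cells of length less than $\delta$. By (5) and Scheffé's lemma, the law of the cell containing $Z_T$ converges in total variation. So for large $T$ we can couple $Z$, started at $z$, with $Z'$ so that $Z_T$ and $Z'_T$ lie in the same cell with probability at least $1-\varepsilon$. On that event, use the same subsequent loops for both processes. Then $Z_t=Z'_{t+\Delta}$ for all $t\ge T$, where $|\Delta|<\delta$. Consequently
$$\Pr\big(\mathcal P(Z_{k\tau})\ne\mathcal P(Z'_{k\tau})\big)\le2\varepsilon\qquad(k\tau\ge T).$$

Thus, for every $z$, the $\bar d$-distance between the law of $(\mathcal P(Z_{k\tau}))_{k=1}^n$ given $Z_0=z$ and its stationary law tends to 0 as $n\to\infty$. By dominated convergence, so does its $\pi$-average. By the Markov property and convexity of $\bar d$, this average bounds the expected distance when one conditions instead on any finite part of the past of the partition process. This is the very weak Bernoulli property.

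Since $\tau<\ell_0$, the sequence $(Z_{k\tau})_{k\in\mathbb Z}$ determines the point of $\Omega$. Taking increasing partitions $\mathcal P$ that separate points of $\mathcal Z$, we see that the time-$\tau$ map of $\Omega$ is Bernoulli. So is its factor $(GS,\mu,g_\tau)$. Every $g_t$ with $t\ne0$ is a nonzero power of such a map. ∎

## 5. Exponential tails

**Proposition 5.** *If $\phi$ has a pressure gap, then $\sum_up(u)e^{\varepsilon\ell(u)}<\infty$ for some $\varepsilon>0$.*

*Proof.* Let $\gamma_w$ be the periodic geodesic that repeats the letter $w$. Put
$$E_n=\{w:n\le\ell(w)<n+1\},\qquad A_n=\sum_{w\in E_n}\exp\int_0^n\varphi(g_t\gamma_w)\,dt .$$
At a constant sequence we have $f=\Phi$, so $\sum_{w\in E_n}\nu[w]\le CA_n$. By Lemma 4, it suffices to prove $\limsup\frac1n\log A_n<0$. Suppose this fails.

Lift all the $\gamma_w$ to start at one point of $\tilde S$. A letter is determined by the endpoint of its lift. Fix a small $\delta>0$. If $w,w'\in E_n$ and $d(g_k\gamma_w,g_k\gamma_{w'})\le\delta$ for all integers $0\le k<n$, then the lifts stay within distance 1 during $[0,n]$. The endpoints of the two lifted letters are then cone points at distance at most 3. For each $w$, the number of such $w'$ is therefore bounded independently of $n$. Hence $E_n$ contains an $(n,\delta)$-separated subset carrying a fixed proportion of $A_n$.

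Apply Misiurewicz's construction from the proof of the variational principle [Wa, Theorem 9.10] to $g_1$ and these separated sets, and average over $g_s$ for $0\le s\le1$. This yields a flow-invariant probability $\mu'$ with
$$h(\mu')+\int\varphi\,d\mu'\ge\limsup\tfrac1n\log A_n\ge0 .$$
The measure $\mu'$ is a weak limit, along a sequence $n\to\infty$, of convex combinations of the measures $\frac1n\int_0^n\delta_{g_t\gamma_w}dt$ with $w\in E_n$. It is an equilibrium state, so $\mu'=\mu$.

Let $O$ be the interior of $g_{[-1,1]}X_a$. The orbit of $\gamma_w$ meets $X_a$ only at times in $\ell(w)\mathbb Z$, so it spends time at most 2 in $O$ during $[0,n]$. Since $O$ is open, $\mu'(O)=0$.

On the other hand, by Lemma 2 and (4), the geodesics in $X_a$ that turn strictly at both ends of $a$ have positive $m_a$-measure. By Lemma 1, their images under $g_s$, $|s|<1$, lie in $O$. So $\mu(O)>0$, a contradiction. ∎

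## 6. An arithmetic property of cylinder lengths

This section is independent of the preceding ones, and its notation is local. A polynomial is *integer-valued* if it maps $\mathbb Z$ into $\mathbb Z$. The first lemma is a pigeonhole argument in the style of Siegel's lemma.

**Lemma 6.** *Let $N$ be a sufficiently large integer, $K\ge1$ and $1\le r\le N/2$. Suppose*
$$k(r):=\frac{300K^2N}{\log(N/r)}\le N .$$
*Then there is a nonzero integer-valued polynomial $Q$ of degree at most $k(r)$ with*
$$|Q(z)|\le e^{6N}\ \text{ for }|z|\le6N,\qquad|Q(z)|\le e^{-2KN}\ \text{ for }|z|\le r .$$

*Proof.* Put $k_0=\lceil10KN/\log(N/r)\rceil$ and $k=\lceil10Kk_0\rceil\le k(r)$. Consider
$$Q(z)=\sum_{j=0}^ka_j\binom zj=\sum_ic_iz^i,\qquad a_j\in\mathbb Z,\quad|a_j|\le e^N .$$
For $|z|\le6N$ we have $|\binom zj|\le2^{7N}$, so $|Q(z)|\le(N+1)e^N2^{7N}\le e^{6N}$. Cauchy's estimate gives $|c_i|r^i\le e^{6N}(r/N)^i$. Hence
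$$\sum_{i\ge k_0}|c_i|r^i\le2e^{6N-10KN}\le2e^{-4KN}.$$

Cover $[-e^{6N},e^{6N}]$ by at most $e^{10KN}$ intervals of length $e^{-3KN}$. There are more than $e^{Nk}\ge e^{10KNk_0}$ integer vectors with $0\le a_j\le e^N$. So two of them place $c_ir^i$ in the same interval for every $i<k_0$. Their difference gives a nonzero $Q$ with
$$|Q(z)|\le k_0e^{-3KN}+2e^{-4KN}\le e^{-2KN}\qquad(|z|\le r).\qquad∎$$

**Proposition 7.** *Fix $\tau\in\mathbb R$ and $w>0$, and let $f(x)=\sqrt{(x+\tau)^2+w^2}$. Let $b$ be sufficiently large, and put*
$$N=\Big\lfloor\frac{\log b}{(\log\log b)^{1/4}}\Big\rfloor .$$
*Then for every $\beta\in\mathbb R$ there is an integer $n\in[N,5N]$ with $\operatorname{dist}(bf(n)+\beta,\mathbb Z)>e^{-7N}$.*

*Proof.* Suppose instead that there are integers $m_n$ with
$$|m_n-bf(n)-\beta|\le e^{-7N}\qquad(N\le n\le5N).$$
We show that most $m_n$ are values of a rational function whose poles are too sparse to imitate the branch points of $f$.

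Write $b=e^{KN}$, so that $K^4\sim\log N$ as $b\to\infty$. Implied constants depend only on $\tau$ and $w$. Put $r_0=|\tau|+2w+1$. The function $f$ extends holomorphically to $|z|>|\tau|+w$, with $f(z)=z+O(1)$ at infinity.

Call a nonzero integer-valued polynomial $Q$ *admissible* if
$$\deg Q\le N,\qquad|Q|\le e^{6N}\text{ on }[N,5N],\qquad|Q|\le b^{-2}\text{ on }|z|\le r_0 .$$
We apply Lemma 6 at two scales.

- With $r=r_0$ we get an admissible $Q_1$ of degree at most $k_1:=k(r_0)\asymp N/K^2$.
- With $r=Ne^{-300K^2}$ we get a polynomial $Q_2$ of degree at most $N$. Here $r\to\infty$, because $K^2=o(\log N)$. So all the translates $Q_2(z+j)$, for integers $0\le j\le J:=\lfloor r/2\rfloor$, are admissible.

**Step 1: a rational function.** Let $Q$ be admissible. The Laurent expansion at infinity gives $Qf=T+E$, where $T$ is a polynomial of degree at most $N+1$ and
$$E(n)=\frac1{2\pi i}\oint_{|\zeta|=r_0}\frac{Q(\zeta)f(\zeta)}{n-\zeta}\,d\zeta=O(b^{-2}).$$
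Thus $Q(n)m_n=bT(n)+\beta Q(n)+O(e^{-N})$. The differences of order $N+2$ of this integer sequence are $O(2^Ne^{-N})$, so they vanish. Hence $Q(n)m_n=P_Q(n)$ for all integers $n\in[N,5N]$, where $P_Q$ is a polynomial of degree at most $N+1$.

If $Q'$ is also admissible, then $P_QQ'-P_{Q'}Q$ has degree at most $2N+1$ and vanishes at $4N+1$ points. So $P_Q/Q$ does not depend on $Q$. Write
$$P_Q/Q-\beta=A/D$$
in lowest terms. Then $\deg A\le N+1$, and **$D$ divides every admissible polynomial**. Moreover, $A(n)/D(n)=m_n-\beta$ at every integer $n\in[N,5N]$ with $Q_1(n)\ne0$. There are at least $3N+1$ such integers. Call them *good*.

**Step 2: the roots of $D$ are sparse.** Since $D\mid Q_1$, we have $d:=\deg D\le k_1$.

If $\zeta$ is a root of $D$ of multiplicity $e$, then $\zeta,\zeta+1,\dots,\zeta+J$ are roots of $Q_2$ of multiplicity at least $e$. In each coset of $\mathbb Z$ in $\mathbb C$, take the largest multiplicity of a root of $D$. The sum of these numbers is therefore at most
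$$\Lambda:=\frac N{J+1}\le2e^{300K^2}.$$
It follows that, for every $s\ge0$,
$$D\text{ has at most }(2s+1)\Lambda\text{ roots in }|z|\le s,\text{ counted with multiplicity.}\tag{6}$$

**Step 3: $D$ is not too small near a branch point.** Choose a circle $\Gamma$ centred at $-\tau+iw$, with radius in $[w/2,w]$, at distance at least $w/(4N+4)$ from every root of $D$. This is possible because $d\le N$. The circle lies in $|z|\le r_0$. We claim that
$$M:=\max_{[N,5N]}|D|\le e^{O(N)}\min_\Gamma|D| .\tag{7}$$

Order the roots $\zeta_1,\dots,\zeta_d$ by increasing modulus. For $x\in[N,5N]$ and $z\in\Gamma$,
$$\Big|\frac{D(x)}{D(z)}\Big|\le\prod_{j=1}^d\Big(1+\frac{6N}{|z-\zeta_j|}\Big).$$
By (6), only $O(\Lambda)$ roots have modulus at most $2r_0$. Together they contribute at most $\exp(O(\Lambda\log N))=e^{o(N)}$.

For each other root, (6) gives $|z-\zeta_j|\ge|\zeta_j|/2\ge j/(6\Lambda)$, so its factor is at most $37N\Lambda/j$. Together these roots contribute at most
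$$\frac{(37N\Lambda)^d}{d!}\le\Big(\frac{37eN\Lambda}{k_1}\Big)^{k_1}=e^{O(k_1K^2)}=e^{O(N)} .$$
This proves (7).

**Step 4: a parity contradiction.** Put $q(z)=(z+\tau)^2+w^2$ and $H=A^2-b^2qD^2$. The degree of $H$ is at most $l:=2N+2$. At each good integer,
$$|H(n)|\le M^2e^{-7N}(2bf(n)+1)\le bM^2 .$$
Apply Lagrange interpolation at good integers $n_0<\dots<n_l$. Since $\prod_{j\ne i}|n_i-n_j|\ge i!\,(l-i)!$, for $z\in\Gamma$ we get
$$|H(z)|\le bM^2\frac{(12N)^l}{l!}\le b\,e^{O(N)}|D(z)|^2,$$
using (7).

On $\Gamma$ we have $|q|\ge w^2/2$. Since $b=e^{KN}$ with $K\to\infty$, it follows that $|H|<|b^2qD^2|$ on $\Gamma$. By Rouché's theorem, $A^2$ and $qD^2$ have equally many zeros inside $\Gamma$. The first number is even. The second is odd, because $\Gamma$ encloses exactly one zero of $q$, which is simple. This is a contradiction. ∎

## 7. The upper bound on correlations

Assume the hypotheses of Theorem B(1). By Proposition 5, the function
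$$\hat p(\zeta)=\sum_up(u)e^{-\zeta\ell(u)}$$
is holomorphic, with bounded derivative, on a half-plane $\operatorname{Re}\zeta>-c$. The function $1-\hat p$ has a simple zero at 0. By Lemma 3, it has no other zero on the imaginary axis.

**Lemma 8.** *For all large $Y$ and all real $y$ with $1\le|y|\le Y$,*
$$|1-\hat p(iy)|\ge\exp\Big(-\frac{C\log Y}{(\log\log Y)^{1/4}}\Big).$$

*Proof.* Lift a closed geodesic of length $r$ that avoids the cone points. Push the lift parallel to itself on each side until it meets a cone point. This gives a flat strip $\mathbb R\times[0,W]$, invariant under a deck translation of length $r$. It has cone points at $(0,0)$ and at $(r(n+\tau),W)$ for all $n\in\mathbb Z$, for some $\tau$.

The segment between these two points projects to a saddle connection $\eta_n$. The end directions of $\eta_n$ converge as $n\to\infty$. By Lemma 2 there are fixed $\kappa,\kappa'$ such that $u_n=a\kappa\eta_n\kappa'$ is a loop for all large $n$. Its length is
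$$\ell(u_n)=r\sqrt{(n+\tau)^2+(W/r)^2}+r',$$
where $r'$ is constant.

For large $y>0$, apply Proposition 7 with $b=ry/2\pi$ and $\beta=r'y/2\pi$. For the resulting $n\in[N,5N]$, Lemma 4 gives
$$|1-\hat p(iy)|\ge p(u_n)\big(1-\cos y\ell(u_n)\big)\ge e^{-CN}\cdot8e^{-14N}.$$
This proves the bound for large $y$. Bounded $y\ge1$ are covered by compactness, and negative $y$ by conjugation. ∎

**Proof of Theorem B(1).** Let $\|F\|_\alpha,\|G\|_\alpha\le1$. All constants below are independent of $F$ and $G$.

Write $\gamma=\Pi(\omega,s)$. Let $\mathbb P_0=p^{\mathbb Z}\otimes\delta_0$ be the law with a renewal at time 0, and put
$$H(t)=\mathbb E_0\,G(g_t\gamma).$$
This function is bounded by 1 and is $\alpha$-Hölder with constant 1.

Under either $\mathbb P$ or $\mathbb P_0$, let $T$ be the first renewal after a given nonnegative time. Let $\mathcal F_T$ be the $\sigma$-algebra of the history up to $T$. The loops after $T$ are independent, have law $p$, and are independent of $\mathcal F_T$. By (1),
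$$\mathbb E[G(g_t\gamma)\mid\mathcal F_T]=H(t-T)+O(e^{-2\alpha(t-T)})\quad\text{on }\{T\le t\},\tag{8}$$
$$F(\gamma)=\mathbb E[F(\gamma)\mid\mathcal F_T]+O(e^{-2\alpha T}).\tag{9}$$

**Reduction to $H$.** Work under $\mathbb P$, and let $T$ be the first renewal after $t/3$. By stationarity and Proposition 5, $\mathbb P(T>2t/3)\le Ce^{-ct}$. So (8) and (9) give
$$\int F\cdot G\circ g_t\,d\mu=\mathbb E\big[F(\gamma)H(t-T)1_{T\le2t/3}\big]+O(e^{-ct}).\tag{10}$$
It now suffices to find a constant $H_\infty$ such that, for large $t$,
$$|H(t)-H_\infty|\le Ct^{-c(\log\log t)^{1/4}}.\tag{11}$$
Indeed, (10) with $F=1$ then shows that $H_\infty=\int G\,d\mu$. For general $F$, (10) gives the theorem after decreasing $c$.

**The renewal equation.** Put $H_1(t)=H(t)\min(1,\max(0,t))$ and
$$z(t)=H_1(t)-\sum_up(u)H_1(t-\ell(u)).$$
The function $z$ is bounded and vanishes for $t\le0$. Apply (8) under $\mathbb P_0$ with $T=\ell(\omega_0)$, and use $\mathbb P_0(T>t/2)\le Ce^{-ct}$. This gives $|z(t)|\le Ce^{-ct}$.

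So the Laplace transform $\hat z$ is holomorphic and bounded on a half-plane $\operatorname{Re}\zeta>-c$. The Laplace transform of $H_1$ continues meromorphically to that half-plane as
$$\hat H_1=\frac{\hat z}{1-\hat p}.$$
Let $H_\infty$ be its residue at 0.

**Shifting the contour.** For large $t$, put $B=t^{c_1(\log\log t)^{1/4}}$. If $c_1>0$ is small enough, Lemma 8 gives $|1-\hat p(iy)|\ge t^{-1/3}$ for $1\le|y|\le B^2$. Consider the rectangle
$$-t^{-1/2}\le\operatorname{Re}\zeta\le t^{-1},\qquad|\operatorname{Im}\zeta|\le B^2 .$$
Where $|\operatorname{Im}\zeta|\ge1$ in this rectangle, the bound on $\hat p'$ gives $|1-\hat p(\zeta)|\ge t^{-1/3}/2$. Where $|\operatorname{Im}\zeta|\le1$, we have $|1-\hat p(\zeta)|\ge c|\zeta|$. So 0 is the only possible pole of $\hat H_1$ in the rectangle, and $|\hat H_1|\le Ct$ on its boundary. Also $|\hat H_1|\le t$ on the whole line $\operatorname{Re}\zeta=1/t$, because $|H_1|\le1$.

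Let $k_B$ be the centred Gaussian density of variance $B^{-2}$. Hölder continuity gives $|H_1-H_1*k_B|\le CB^{-\alpha}$. Fourier inversion gives
$$H_1*k_B(t)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=1/t}e^{t\zeta+\zeta^2/(2B^2)}\hat H_1(\zeta)\,d\zeta .$$
Replace the right side of the rectangle by its other three sides. The residue contributes $H_\infty$. The left side contributes $O(tBe^{-\sqrt t})$. The horizontal sides and the two remaining half-lines contribute $O(te^{-B^2/2})$.

Since $B\ge t$ and $\log B=o(\sqrt t)$, both errors are $O(B^{-\alpha})$. This proves (11). ∎

## 8. The lower bound on correlations

**Proof of Theorem B(2).** On a translation or half-translation surface there is a closed geodesic avoiding the cone points [M1], so the upper bound holds. Moreover, the number of saddle connections of length at most $R$ is $O(R^2)$ [M2].

Let $\tau(\gamma)$ be the distance from $\gamma(0)$ to the set of cone points. This is a Lipschitz function on $GS$. Since $\mu(\mathrm{Sing})=0$, some $\gamma_0\in\operatorname{supp}\mu$ turns strictly at time $\ell_0/4$. By Lemma 1, $\gamma_0$ has a neighbourhood $U$ in which every $\gamma$ meets a cone point at a time in $(\ell_0/8,\ell_0/2)$. This time equals $\tau(\gamma)$.

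Fix a Lipschitz function $0\le\chi\le1$, compactly supported in $U$, with $\int\chi\,d\mu>0$. For large $b$, put $F_b=\chi e^{ib\tau}$. Then $\|F_b\|_\alpha\le Cb$. On $U$ we have $\tau\circ g_s=\tau-s$ for small $s>0$, so $F_b\circ g_{\pi/b}=-F_b+O(1/b)$. By invariance, $\int F_b\,d\mu=O(1/b)$.

Let $t$ be large and $R=C_1\log t$. By Theorem A(3) and Proposition 5, the probability that $\gamma|_{[0,t+\ell_0]}$ runs along part of a saddle connection longer than $R$ is at most $Cte^{-cR}$. Choose $C_1$ so that this tends to 0.

Dirichlet's simultaneous approximation theorem gives an integer $1\le j\le t^{O(R^2)}$ such that $\operatorname{dist}(jt\ell(\eta),\mathbb Z)\le t^{-2}$ for every saddle connection $\eta$ of length at most $R$. Put $b=2\pi jt$. Then
$$t\le b\le e^{C(\log t)^3}.$$

If $\chi(\gamma)\chi(g_t\gamma)\ne0$, then $t+\tau(g_t\gamma)-\tau(\gamma)$ is a sum of $O(t)$ saddle connection lengths. Outside the exceptional event, all of these are at most $R$, so
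$$e^{ib(t+\tau(g_t\gamma)-\tau(\gamma))}=1+O(1/t).$$
Since $\mu$ is mixing, it follows that
$$e^{ibt}\int\overline{F_b}\cdot F_b\circ g_t\,d\mu=\int\chi\cdot\chi\circ g_t\,d\mu+o(1)=\Big(\int\chi\,d\mu\Big)^2+o(1).$$
As $\int F_b\,d\mu\to0$, we conclude that $\Theta_\alpha(t)\ge cb^{-2}\ge e^{-C(\log t)^3}$. ∎

By the uniform boundedness principle, there is also a fixed pair of Hölder observables whose correlation is not $O(e^{-(\log t)^4})$. In particular, mixing is neither exponential nor stretched exponential.

## 9. An example without a pressure gap

Let $S$ be a translation surface. Invariant measures on Flat have zero entropy, because their ergodic components are invariant measures of translation flows.

Choose an embedded flat cylinder. Let $\psi_0:S\to[0,1]$ be a Lipschitz function that equals 1 on its core curve and is supported in its middle half. Put $\psi(\gamma)=\psi_0(\gamma(0))$. A saddle connection that enters the cylinder crosses it in a straight line. Hence $\int\psi\,d\lambda\le1/2$ for every invariant probability $\lambda$ with $\lambda(\mathrm{Flat})=0$.

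For $s\ge0$, the core orbit gives $P(s\psi)\ge s$. The inequality is strict at $s=0$, since the topological entropy $P(0)$ is positive [C1]. It is an equality for $s\ge2P(0)$. Let $s_*>0$ be the least $s$ at which equality holds.

For $0\le s<s_*$, the equilibrium states of $s\psi$ vanish on Flat. By upper semicontinuity of entropy, a weak limit of these as $s\uparrow s_*$ is an equilibrium state for $s_*\psi$. It satisfies $\int\psi\le1/2$, so its entropy is at least $s_*/2$. It is therefore not carried by Flat.

Thus $\mu_{s_*\psi}$ exists, and by Theorem A it is Bernoulli and has product structure. The core orbit carries a second ergodic equilibrium state. So the pressure gap fails, and this second state is not Bernoulli.
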